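\documentclass{amsart}
\usepackage{amsmath, mathtools, amssymb, amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vanishing cycles of secant cubics]
{Vanishing cycles of secant cubic hypersurfaces and limiting Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secant variety of a Severi variety is a singular cubic hypersurface. Lyu and Zheng computed the limit mixed Hodge structure of its general smoothing by semistable reduction and a study of quadric fibrations. We give a short proof of their theorem that works on the original pencil. The vanishing cycles form a rank one local system on an affine open subset of the Severi variety, and the complement of the secant cubic is homogeneous. These two facts give a short exact sequence from which the limit is read off. The argument works over the integers, and it also recovers the theorem of Hassett and Laza for the Veronese surface.
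\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When smooth projective varieties degenerate over a disk, their Hodge structures tend to a \emph{limit mixed Hodge structure} \cite{Schmid}. Such limits describe a period map near the boundary of a moduli space. For cubic fourfolds, a basic example is the degeneration to the secant variety of the Veronese surface. Hassett \cite{Hassett} and Laza \cite[Thm.~4.1.1]{Laza} showed that its limit is pure and comes from a K3 surface of degree two; see also Looijenga \cite[\S 5]{Looijenga}.

The Veronese surface is the first of the four \emph{Severi varieties} $S\subset\PP^{m+1}$ classified by Zak \cite{Zak}:
\[
\PP^2\subset\PP^5,\qquad \PP^2\times\PP^2\subset\PP^8,\qquad
\Gr(2,6)\subset\PP^{14},\qquad \mathbb{OP}^2\subset\PP^{26}.
\]
Their dimensions are $d=2,4,8,16$, and $m=\frac32d+1$. In each case the secant variety is a cubic $X_0=\{F=0\}$ with singular locus $S$. Let $X_\infty=\{G=0\}$ be a cubic transverse to $S$, and put $V=S\cap X_\infty$. The cubics $X_t=\{F+tG=0\}$ are smooth for small $t\neq0$, so they define a limit mixed Hodge structure $\HH^m_{\lim}$ with nilpotent operator $N$. We give a new proof of the following theorem of Lyu and Zheng \cite[Thm.~1.1]{LZ}.

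\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Suppose $d>2$, and put $n=\frac d4+1$. Then $N\neq0$ and $N^2=0$, and the weight filtration is
\[
0\subset W_{m-1}\subset W_m\subset W_{m+1}=\HH^m_{\lim}.
\]
We have $\Gr^W_{m\pm1}\HH^m_{\lim}\cong\QQ(-\frac{m\pm1}2)$, and there is an isomorphism of polarized Hodge structures
\[
\Gr^W_m\HH^m_{\lim}\cong\HH^{d-1}(V,\QQ)(-n).
\]
\end{theorem}

The proof in \cite{LZ} constructs a semistable model and applies the Clemens--Schmid sequence. One component of the central fiber is described by projective duality. The other is a quadric fibration, whose cohomology and intersection form are computed by methods of Beauville and Nagel. The rank of $N$ is found by Schubert calculus on each Severi variety. For the related problem of hyperplane sections of Severi varieties, Lyu and Pan \cite{LP} keep the semistable model and treat the quadric fibration by the decomposition theorem.

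Our proof needs none of these steps. It rests on one exact sequence
\begin{equation}\label{eq:intro}
0\to\HH^m(X_0,\ZZ)\to\HH^m(X_t,\ZZ)\to\HH^d_c(S\setminus V,\ZZ)\to0,
\qquad \HH^m(X_0,\ZZ)\cong\ZZ.
\end{equation}
The last term is the vanishing cohomology, which the Morse lemma computes. The first term and the surjectivity follow from the homogeneity of $\PP^{m+1}\setminus X_0$. The symmetry of the weights about $m$ then determines all the graded pieces. Finally, two vanishing $\Hom$ groups show that the intersection forms are proportional, and unimodularity fixes the constant. Besides Theorem~\ref{thm:intro}, this identifies the integral lattices and the extension $\HH^m_{\lim}/W_{m-1}$. We use Saito's theory only to know that \eqref{eq:intro} respects mixed Hodge structures up to some Tate twist.

Several ingredients are known. Dimca and Saito \cite[Thm.~5]{DS} computed, without blowing up, the limit for a pencil through a normal crossing divisor, and the cohomology of the base locus appears there too. Kerr and Laza \cite{KL1,KL3} use the vanishing cycle sequence systematically to compute limits. The absence of vanishing cycles along the base locus of a general pencil is due to Parusi\'nski and Pragacz \cite{PP}. Maxim, P\u{a}unescu and Tib\u{a}r \cite[\S 2]{MPT} combine it with vanishing on affine varieties, as we do. For the relation between determinantal hypersurfaces and compact symmetric spaces, see Damon \cite{Damon}. What we add is the sequence \eqref{eq:intro} and the deduction of the theorem from it, including the polarization.

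Section~\ref{sec:prelim} states the general results that we use. Section~\ref{sec:secant} proves the theorem, apart from the proportionality of the two forms, which is proved in Section~\ref{sec:forms}. Section~\ref{sec:veronese} applies the same argument to $d=2$.

\section{Degeneration of Hodge structures}\label{sec:prelim}

In this section $\XX\to\mathbb{A}^1$ is a flat projective morphism of complex varieties whose fibers $X_t$ are smooth of dimension $m$ for small $t\neq0$. The total space may be singular along $X_0$. Cohomology has integer coefficients unless otherwise indicated.

\subsection{Limiting mixed Hodge structures}
For a smooth projective variety $X$ of dimension $k$, write $\langle x,y\rangle_X=\int_Xx\cup y$. The form $Q_X=(-1)^{k(k-1)/2}\langle\ ,\ \rangle_X$ polarizes the primitive part of $\HH^k(X,\QQ)$. Let $N$ be the logarithm of the unipotent part of the monodromy on $\HH^m(X_t,\QQ)$.

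\begin{theorem}[{\cite[Lem.~6.4, Thm.~6.16]{Schmid}}]\label{thm:schmid}
The weight filtration of $\HH^m_{\lim}$ satisfies $NW_k\subset W_{k-2}$ and $W_{m-1}^\perp=W_m$, and $N^k\colon\Gr^W_{m+k}\to\Gr^W_{m-k}$ is bijective for $k\geq0$. If $N^2=0$ and $\HH^m(X_t,\QQ)$ is primitive, then $Q_{X_t}$ induces a polarization of $\Gr^W_m$.
\end{theorem}

In particular the weights, counted with multiplicity, are \emph{symmetric} about $m$. A base change such as $t=s^2$ only rescales $N$ and leaves $\HH^m_{\lim}$ unchanged. We give each $\Gr^W_k$ the lattice induced by $\HH^m(X_t)$.

\subsection{The vanishing cycle sequence}
We refer to \cite[\S 4.2]{Dimca} and \cite[Part~II, \S 6.13]{GM} for the following facts. The nearby and vanishing cycles $\Psi=\psi_t\ZZ_\XX$ and $\Phi=\varphi_t\ZZ_\XX$, taken without shift, form a triangle
\begin{equation}\label{eq:triangle}
\ZZ_{X_0}\to\Psi\xrightarrow{\ \kappa\ }\Phi\xrightarrow{+1}
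\end{equation}
on $X_0$. The stalk cohomology of $\Phi$ at a point is the reduced cohomology of the Milnor fiber there. The long exact sequence of \eqref{eq:triangle} reads
\begin{equation}\label{eq:les}
\cdots\to\HH^k(X_0)\xrightarrow{\mathrm{sp}}\HH^k(X_t)\xrightarrow{\kappa}\HH^k(X_0,\Phi)\to\HH^{k+1}(X_0)\to\cdots.
\end{equation}
Poincar\'e duality on $X_t$ is induced by an isomorphism
\begin{equation}\label{eq:dual}
\Psi_\QQ\cong(\DD\Psi_\QQ)[-2m],
\end{equation}
where $\DD$ is Verdier duality.

\begin{theorem}[{Saito \cite{Saito}; see also \cite[\S 5]{KL1}}]\label{thm:saito}
\leavevmode
\begin{enumerate}
\item Over $\QQ$, the triangle \eqref{eq:triangle} lifts to the derived category of mixed Hodge modules. This makes \eqref{eq:les} a sequence of mixed Hodge structures, with Deligne's structure on $\HH^k(X_0)$ and the limit structure on $\HH^k(X_t)$.
\item Passing from mixed Hodge modules to the underlying complexes commutes with the six operations and detects isomorphisms.
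\item A mixed Hodge module on a smooth variety whose underlying complex is a shifted local system is an admissible variation of mixed Hodge structure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:twist}
Suppose that $\Phi$ is the extension by zero of $L[-a]$, where $L$ is a rank one local system on a smooth connected locally closed subvariety $U\subset X_0$. Give $L$ the Hodge type $(0,0)$. Then for some integer $e$ the identification
\[
\HH^k(X_0,\Phi)=\HH^{k-a}_c(U,L)(-e)
\]
respects mixed Hodge structures.
\end{corollary}

\begin{proof}
By (2), the lift of $\Phi_\QQ$ is also the extension by zero of its restriction to $U$. By (3), this restriction is a shifted variation of rank one. Such a variation has a single Hodge type $(e,e)$, so it is $L_\QQ(-e)$.
\end{proof}

\section{Degenerations to secant cubics}\label{sec:secant}

\subsection{Severi varieties and the determinant}
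We use the classical matrix description of $S$; see \cite[Ch.~III, IV]{Zak}. The ambient space is $\PP^{m+1}=\PP(J)$, where $J$ is the complexified space of Hermitian $3\times3$ matrices over $\RR$, $\CC$, $\mathbb{H}$ or $\mathbb{O}$. In terms of the diagonal entries $c_i\in\CC$ and the off-diagonal entries $a_i\in\CC^{d/2}$, the equation of $X_0$ is the determinant
\begin{equation}\label{eq:det}
F=c_1c_2c_3-c_1\nu(a_1)-c_2\nu(a_2)-c_3\nu(a_3)+\operatorname{tr}(a_1a_2a_3).
\end{equation}
Here the norm $\nu$ is a nondegenerate quadratic form, and the last term is trilinear.

A simply connected semisimple group $H$ acts linearly on $J$ and preserves $F$. The singular locus $S$ of $X_0$ is the orbit of $[\operatorname{diag}(1,0,0)]$. The action on $\{F=1\}$ is transitive, with connected semisimple stabilizer $K$. The center $Z$ of $H$ acts by scalars, and its image is the group of cube roots of unity. With $r=m+1-d=\frac d2+2$ the codimension of $S$, the list is as follows.
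\[
\begin{array}{c|c|c|c|c}
d&m&r&H&K\\ \hline
2&4&3&SL_3&SO_3\\
4&7&4&SL_3\times SL_3&SL_3\\
8&13&6&SL_6&Sp_6\\
16&25&10&E_6&F_4
\end{array}
\]
In the first three rows these facts are linear algebra, for symmetric $3\times3$, arbitrary $3\times3$ and alternating $6\times6$ matrices. For the last row see \cite[Ch.~7]{SV}. Since $S$ is rational homogeneous, it is simply connected, and its cohomology is torsion-free and lies in even degrees.

\begin{lemma}\label{lem:hessian}
A local equation of $X_0$ has Hessian of rank $r$ at every point of $S$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider the origin of the chart $c_1=1$. There the quadratic part of \eqref{eq:det} is $c_2c_3-\nu(a_1)$, of rank $2+\frac d2$.
\end{proof}

\subsection{Vanishing cycles of the pencil}
Fix a cubic $X_\infty=\{G=0\}$ transverse to $S$, and let
\begin{equation}\label{eq:pencil}
\XX=\{F+tG=0\}\subset\PP^{m+1}\times\mathbb{A}^1.
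\end{equation}
The divisor $V=S\cap X_\infty$ is smooth, ample and connected. Let $j\colon U\hookrightarrow S$ be its affine complement. We regard complexes on $V$ or $S$ as complexes on $X_0$ by direct image, which is fully faithful.

\begin{proposition}\label{prop:phi}
The fiber $X_t$ is smooth for small $t\neq0$, and
\[
\Phi\cong j_!L[1-r],
\]
where $L$ is a rank one local system on $U$ with monodromy $(-1)^r$ around $V$. This monodromy determines $L$. In particular $L\cong\ZZ_U$ if $d>2$.
\end{proposition}

\begin{proof}
The family is smooth at the points of $X_0\setminus S$, so $\Phi$ vanishes there. Let $p\in S$, and let $f,g$ be the dehomogenizations of $F,G$ in a chart containing $p$. Choose analytic coordinates $(x,y)\in\CC^d\times\CC^r$ centered at $p$ with $S=\{y=0\}$. If $p\in V$, transversality allows us to take $x_1=-g$.

Both $f$ and $df$ vanish on $S$, and the Hessian of $f$ in $y$ is nondegenerate by Lemma~\ref{lem:hessian}. Apply the holomorphic Morse lemma with parameters $x$ to $-f/g$ if $p\in U$, and to $f$ if $p\in V$. It changes only the coordinates $y$, and the equation of $\XX$ becomes
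\[
y_1^2+\dots+y_r^2=t\quad(p\in U),\qquad\qquad
y_1^2+\dots+y_r^2=tx_1\quad(p\in V).
\]
Both models have smooth fibers for $t\neq0$, so the first assertion follows by properness.

The first model is the product of a polydisk with the smoothing of a node. Its Milnor fiber retracts onto an $(r-1)$-sphere, so $\Phi|_U=L[1-r]$ with $L$ of rank one. In the second model the homotopy
\[
(x,y)\mapsto(\lambda^2x,\lambda y),\qquad 0\leq\lambda\leq1,
\]
preserves each fiber and each ball centered at $p$. Hence the Milnor fiber at $p$ is contractible. Thus $\Phi$ vanishes outside $U$, that is, $\Phi\cong j_!L[1-r]$.

In the second model, the vanishing sphere at a point $(x,0)\in U$ is $\{x\}\times\sqrt{tx_1}\,\Sigma$, where $\Sigma\subset\RR^r$ is the unit sphere. When $x_1$ turns once around $0$, the square root changes sign. So the monodromy is the degree $(-1)^r$ of the antipodal map. Finally, the conjugates of such loops generate $\pi_1(U)$, because $S$ is simply connected.
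\end{proof}

\subsection{Cohomology of the secant cubic}
We compute the two groups that we need from the complement $\Omega=\PP^{m+1}\setminus X_0$.

\begin{proposition}\label{prop:X0}
There is an exact sequence
\[
0\to\HH^m(\PP^{m+1})\to\HH^m(X_0)\to\ZZ\to0,
\]
and the map $\mathrm{sp}\colon\HH^{m+1}(X_0)\to\HH^{m+1}(X_t)$ is injective.
\end{proposition}

\begin{proof}
The variety $\Omega$ is the quotient of $\{F=1\}$ by the cube roots of unity, so $\Omega=H/KZ$. Choose maximal compact subgroups $K_c\subset H_c$ of $K$ and $H$. The inclusions $H_c\subset H$ and $K_cZ\subset KZ$ are homotopy equivalences. Hence $\Omega$ is homotopy equivalent to
\[
M=H_c/K_cZ,
\]
a closed connected manifold of real dimension $\dim_\CC\Omega=m+1$. It is orientable, since $K_c$ is connected and $Z$ acts trivially in the isotropy representation. Its fundamental group $\pi_0(K_cZ)$ is finite, so $\HH^1(M)=0$. Poincar\'e duality on $\Omega$ and on $M$ gives
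\[
\HH_c^{m+1+k}(\Omega)\cong\HH_{m+1-k}(M)\cong\HH^k(M).
\]
For $k=-1,0,1$ this group is $0,\ZZ,0$. So the sequence of the pair $(\PP^{m+1},X_0)$ contains
\[
0\to\HH^m(\PP^{m+1})\to\HH^m(X_0)\to\ZZ\to\HH^{m+1}(\PP^{m+1})\xrightarrow{\iota}\HH^{m+1}(X_0)\to0.
\]
The composite $\mathrm{sp}\circ\iota$ is restriction to $X_t$. It is injective, because the hyperplane class $h$ satisfies $\int_{X_t}h^m\neq0$. Therefore $\iota$ is bijective, and both assertions follow.
\end{proof}

\begin{corollary}\label{cor:ses}
For some integer $e$ there is an exact sequence of integral mixed Hodge structures
\[
0\to\HH^m(X_0)\to\HH^m_{\lim}\xrightarrow{\ \kappa\ }\HH^d_c(U,L)(-e)\to0.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:phi} we have $\HH^{m+k}(X_0,\Phi)=\HH_c^{d+k}(U,L)$. The smooth affine variety $U$ has the homotopy type of a complex of dimension at most $d$, so $\HH_c^{d-1}(U,L)\cong\HH_{d+1}(U,L)=0$. This gives injectivity on the left in \eqref{eq:les}, and Proposition~\ref{prop:X0} gives surjectivity on the right. Now apply Theorem~\ref{thm:saito}(1) and Corollary~\ref{cor:twist}.
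\end{proof}

\subsection{Main statement}
From now on we write $A=\HH^m(X_0)$ and $\Lambda=\HH^m(X_t)$, so that $A=\ker\kappa\subset\Lambda$.

\begin{theorem}\label{thm:main}
Let $d>2$ and $n=\frac d4+1$. For the pencil \eqref{eq:pencil} we have $N\neq0$ and $N^2=0$, and the weights of $\HH^m_{\lim}$ are $m-1$, $m$ and $m+1$. Moreover, over $\ZZ$:
\begin{enumerate}
\item $\Gr^W_{m\pm1}\HH^m_{\lim}\cong\ZZ(-\frac{m\pm1}2)$;
\item $\HH^m_{\lim}/W_{m-1}\cong\HH^d_c(U)(-n)$ as mixed Hodge structures;
\item there is an isomorphism of Hodge structures
\[
\theta\colon\Gr^W_m\HH^m_{\lim}\to\HH^{d-1}(V)(-n)
\]
with $Q_V(\theta x,\theta y)=Q_{X_t}(x,y)$. Equivalently, $\langle\theta x,\theta y\rangle_V=(-1)^n\langle x,y\rangle_{X_t}$.
\end{enumerate}
\end{theorem}

The Segre fourfold shows the three pieces that appear in the proof.

\begin{example}
Let $S=\PP^2\times\PP^2$, with hyperplane classes $h_1,h_2$. Then $\Omega=PGL_3(\CC)$, and $A$ is generated by the fundamental class of $M=PU(3)$. The divisor $V$ is a Calabi--Yau threefold with $b_3=168$. The kernel of $\HH^4(S)\to\HH^4(V)$ is generated by $h_1^2-h_1h_2+h_2^2$. These account for the middle Betti number $170=1+168+1$ of a cubic sevenfold.
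\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $m$ is odd, $d$ is even and $L=\ZZ_U$.

\textbf{Step 1. The weights.}
By Proposition~\ref{prop:X0} we have $A\cong\ZZ$, so $A$ is a Tate structure of some even weight $w$. Since $X_0$ is projective, $w\leq m$ \cite[Thm.~8.2.4]{Deligne}, and hence $w<m$. Since $\HH^{d-1}(S)=0$, the pair $(S,V)$ gives an exact sequence
\[
0\to\HH^{d-1}(V)\xrightarrow{\ \partial\ }\HH^d_c(U)\to B\to0,
\qquad B=\ker\bigl(\HH^d(S)\to\HH^d(V)\bigr).
\]
By Corollary~\ref{cor:ses}, $\HH^m_{\lim}$ is therefore a successive extension of
\[
A,\qquad\HH^{d-1}(V)(-e),\qquad B(-e).
\]
These are pure of weights $w$, $d-1+2e$ and $d+2e$, of which only the second is odd.

By symmetry, the even weight $2m-w\neq w$ occurs in $\HH^m_{\lim}$. It can only be the weight of $B(-e)$, and then symmetry shows that $B$ has the same rank as $A$, namely one. The middle Betti number $(2^{m+2}-2)/3$ of $X_t$ exceeds $2$, so $\HH^{d-1}(V)\neq0$. Thus exactly one odd weight occurs, and by symmetry it is $m$. We conclude that
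\[
d-1+2e=m,\qquad e=n,\qquad w=m-1.
\]
The three pieces above are thus $\Gr^W_{m-1}$, $\Gr^W_m$ and $\Gr^W_{m+1}$ over $\QQ$. Theorem~\ref{thm:schmid} gives $N\neq0$ and $N^2=0$.

\textbf{Step 2. The lattices.}
The groups $\Lambda$ and $\HH^{d-1}(V)$ are torsion-free by the Lefschetz hyperplane theorem and universal coefficients. They are unimodular by Poincar\'e duality. The group $B\subset\HH^d(S)$ is torsion-free as well. Hence $A$ and $\kappa^{-1}(\operatorname{im}\partial)$ are primitive sublattices of $\Lambda$, and Step~1 gives
\[
W_{m-1}\cap\Lambda=A,\qquad W_m\cap\Lambda=\kappa^{-1}(\operatorname{im}\partial).
\]
This proves (1) and (2). By Theorem~\ref{thm:schmid} we also have $W_m\cap\Lambda=A^\perp$. We obtain an isomorphism of integral Hodge structures
\begin{equation}\label{eq:theta}
\theta=\partial^{-1}\kappa\colon A^\perp/A\to\HH^{d-1}(V)(-n).
\end{equation}

\textbf{Step 3. The polarizations.}
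Proposition~\ref{prop:forms} below shows that $\langle\theta x,\theta y\rangle_V=c\langle x,y\rangle_{X_t}$ for a constant $c\in\QQ$. The lattice $A^\perp/A$ is unimodular, because $A$ is a primitive isotropic sublattice of the unimodular lattice $\Lambda$. So $\theta$ is a bijection between nonzero unimodular lattices, and comparing determinants gives $c=\pm1$.

By the Lefschetz theorem and duality, $\HH^{m+2}(X_t,\QQ)=0$ and $\HH^{d+1}(V,\QQ)=0$. Thus both middle cohomology groups are primitive. By Theorem~\ref{thm:schmid}, the forms $Q_{X_t}$ and $\theta^*Q_V$ are two polarizations of $\Gr^W_m$. They agree up to sign, so by positivity they are equal. The last formula in (3) follows from $m=d-1+2n$.
\end{proof}

\section{Comparison of intersection forms}\label{sec:forms}

In this section all coefficients are rational, and Tate twists are omitted. The local system $L$ is self-dual. Let $\tau\colon\HH^d(U,L)\to\HH^m(X_t)$ be the transpose of $\kappa$ under Poincar\'e duality:
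\begin{equation}\label{eq:tau}
\langle\tau u,y\rangle_{X_t}=\int_Uu\cup\kappa y.
\end{equation}
Its image is $(\ker\kappa)^\perp=A^\perp$.

\begin{lemma}\label{lem:local}
The map $\kappa\tau\colon\HH^d(U,L)\to\HH^d_c(U,L)$ is induced by a morphism $Rj_*L\to j_!L$ in the derived category of $S$.
\end{lemma}

\begin{proof}
Apply $\DD(\cdot)[-2m]$ to $\kappa\colon\Psi\to j_!L[1-r]$. We have $\DD(j_!L)=Rj_*L[2d]$ and $m=d+r-1$. By \eqref{eq:dual} the result is a morphism $Rj_*L[1-r]\to\Psi$, and it induces $\pm\tau$ on $\HH^m$. Compose it with $\kappa$ and shift by $r-1$.
\end{proof}

Now let $d>2$, so that $L=\QQ_U$. Consider the triangle of the pair $(S,V)$ and its image under $\DD(\cdot)[-2d]$:
\[
\QQ_V[-1]\xrightarrow{\ \partial\ }j_!\QQ_U\to\QQ_S\xrightarrow{+1},
\qquad
\QQ_S\to Rj_*\QQ_U\xrightarrow{\ \rho\ }\QQ_V[-1]\xrightarrow{+1}.
\]
On cohomology $\rho$ is the residue map. We choose its sign so that
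\begin{equation}\label{eq:residue}
\langle\rho u,v\rangle_V=\int_Uu\cup\partial v,\qquad u\in\HH^d(U),\ v\in\HH^{d-1}(V).
\end{equation}

\begin{lemma}\label{lem:hom}
Every morphism $\alpha\colon Rj_*\QQ_U\to j_!\QQ_U$ is a rational multiple of $\partial\rho$.
\end{lemma}

\begin{proof}
We have $\Hom(\QQ_S,j_!\QQ_U)=\HH^0(S,V)=0$. By the second triangle, $\alpha=\beta\rho$ for some $\beta\colon\QQ_V[-1]\to j_!\QQ_U$. Next, $\Hom(\QQ_V[-1],\QQ_S)=\HH^1(S,U)=0$ by the Thom isomorphism. By the first triangle, $\beta=\partial\gamma$ for an endomorphism $\gamma$ of $\QQ_V[-1]$. Since $V$ is connected, $\gamma$ is a scalar.
\end{proof}

\begin{proposition}\label{prop:forms}
There is $c\in\QQ$ such that the map \eqref{eq:theta} satisfies $\langle\theta x,\theta y\rangle_V=c\langle x,y\rangle_{X_t}$ for all $x,y\in A^\perp$.
\end{proposition}

\begin{proof}
By the two lemmas, $\kappa\tau=c\,\partial\rho$ for some $c\in\QQ$. Write $x=\tau u$. Then $\theta x=\partial^{-1}\kappa\tau u=c\,\rho u$. By \eqref{eq:residue} and \eqref{eq:tau},
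\[
\langle\theta x,\theta y\rangle_V=c\int_Uu\cup\partial\theta y=c\int_Uu\cup\kappa y=c\langle x,y\rangle_{X_t}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:intro}.

\section{The Veronese surface}\label{sec:veronese}

The detailed statement in \cite[Thm.~3.5]{LZ} also includes the case $d=2$, which is quoted there from Hassett and Laza. It follows from the same exact sequence. Here $V\subset S=\PP^2$ is a smooth sextic. Let $\sigma\colon Y\to S$ be the K3 double cover branched along $V$, and let $\ell\in\HH^2(Y)$ be the pullback of the class of a line.

\begin{theorem}[Hassett, Laza]
For $d=2$ we have $N=0$. The sublattice $A\subset\HH^4_{\lim}$ is primitive, has rank two and determinant two, and consists of Hodge classes. There is an isomorphism of integral polarized Hodge structures $A^\perp\cong\HH^2(Y)_{\mathrm{prim}}(-1)$.
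\end{theorem}

\begin{proof}
By Proposition~\ref{prop:phi}, $L$ has monodromy $-1$ around $V$, and so $j_!L\cong\sigma_*\ZZ_Y/\ZZ_S$. Since $\HH^3(S)=0$, we get $\HH^2_c(U,L)=\HH^2(Y)/\ZZ\ell$. This is pure of weight two and rank $21$, and it is torsion-free because $\ell^2=2$. By Proposition~\ref{prop:X0} and Corollary~\ref{cor:ses}, $A$ is primitive and is an extension of two Tate structures of rank one. Their weights are at most $4$.

The weight $2+2e$ has multiplicity at least $21$ out of $23$, so symmetry forces $e=1$. Now all weights are at most $4$. By symmetry $\HH^4_{\lim}$ is pure, so $N=0$ and $A$ consists of Hodge classes. Dualizing $\Lambda/A\cong(\HH^2(Y)/\ZZ\ell)(-1)$ gives an isomorphism of integral Hodge structures
\[
\tau\colon\HH^2(Y)_{\mathrm{prim}}(-1)\to A^\perp.
\]

Over $\QQ$ both sides are identified with $\HH^2(U,L_\QQ)$. Each of the two intersection forms is given there by $\int_Uu\cup\alpha v$ for some morphism $\alpha\colon Rj_*L_\QQ\to j_!L_\QQ$. For $X_t$ this is Lemma~\ref{lem:local}. For $Y$ the same proof applies to the map from the self-dual sheaf $\sigma_*\QQ_Y$ to $j_!L_\QQ$. The monodromy being $-1$, we have $Rj_*L_\QQ=j_!L_\QQ$, so each $\alpha$ is a scalar. Hence $\langle\tau u,\tau v\rangle_{X_t}=c\langle u,v\rangle_Y$ for some $c\in\QQ$.

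A primitive sublattice of rank $21$ in a unimodular lattice of rank at most $23$ cannot be totally isotropic modulo a prime. So the values of each of the two forms generate $\ZZ$, and $c=\pm1$. The Hodge--Riemann relations give $c=-1$, and they show that $A$ is positive definite. Finally,
\[
\det A=\lvert\det A^\perp\rvert=\lvert\det\HH^2(Y)_{\mathrm{prim}}\rvert=\ell^2=2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Damon} J.~Damon, \emph{Topology of exceptional orbit hypersurfaces of prehomogeneous spaces}, J. Topol. \textbf{9} (2016).

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Dimca} A.~Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem{DS} A.~Dimca and M.~Saito, \emph{Vanishing cycle sheaves of one-parameter smoothings and quasi-semistable degenerations}, J. Algebraic Geom. \textbf{21} (2012); arXiv:0810.4896.

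\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Hassett} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23, and its longer unpublished version.

\bibitem{KL1} M.~Kerr and R.~Laza, \emph{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, Selecta Math. \textbf{27} (2021); arXiv:1901.01896.

\bibitem{KL3} M.~Kerr and R.~Laza, \emph{Hodge theory of degenerations, (III): a vanishing-cycle calculus for non-isolated singularities}, arXiv:2306.15635.

\bibitem{Laza} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem{Looijenga} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem{LP} R.~Lyu and X.~Pan, \emph{Limiting Hodge structures for cubic hypersurfaces of secant type}, arXiv:2607.11198.

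\bibitem{LZ} R.~Lyu and Z.~Zheng, \emph{Degenerations to secant cubic hypersurfaces and limiting Hodge structure}, arXiv:2206.12670.

\bibitem{MPT} L.~Maxim, L.~P\u{a}unescu and M.~Tib\u{a}r, \emph{Vanishing cohomology and Betti bounds for complex projective hypersurfaces}, arXiv:2004.07686.

\bibitem{PP} A.~Parusi\'nski and P.~Pragacz, \emph{Characteristic classes of hypersurfaces and characteristic cycles}, J. Algebraic Geom. \textbf{10} (2001), 63--79.

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{Zak} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

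\end{thebibliography}

\end{document}
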